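\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\GSp{\operatorname{GSp}}
\def\Sp{\operatorname{Sp}}
\def\Ind{\operatorname{Ind}}
\def\As{\operatorname{As}}
\def\Sym{\operatorname{Sym}}
\def\tr{\operatorname{tr}}
\def\wt{\operatorname{wt}}
\def\Re{\operatorname{Re}}
\def\C{{\mathbb C}}
\def\o{\mathfrak{o}}
\def\X{\mathcal{X}}
\def\W{\mathcal{W}}
\def\ba{{\bf a}}
\def\bm{{\bf m}}
\def\bn{{\bf n}}
\def\be{{\bf e}}
\def\br{{\bf r}}
\def\bp{\begin{pmatrix}}
\def\ep{\end{pmatrix}}

\title{Local $L$-factors for the Asai cube representation}
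\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an \'etale cubic algebra over a local field $F$. We prove that the greatest common divisor of the zeta integrals of Piatetski-Shapiro--Rallis and Ikeda for $\GL_2(E)$ is the Artin $L$-factor of the Asai cube representation, and we identify their $\gamma$- and $\varepsilon$-factors. The result holds for every standard module, in particular for every irreducible generic representation, and for every local field, including those of characteristic $2$ and $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a local field $F$, of any characteristic, and a non-trivial additive character $\psi$ of $F$. Let $E=E_1\times\cdots\times E_r$ be an \'etale cubic $F$-algebra, written as a product of fields. A \emph{standard module} of $\GL_2(E)$ is a representation $\Pi=\pi_1\times\cdots\times\pi_r$ in which each $\pi_i$ is either irreducible and essentially square-integrable, or of the form
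\[
\pi_i=\Ind_{B(E_i)}^{\GL_2(E_i)}(\chi_{i,1}\otimes\chi_{i,2}),\qquad \wt(\chi_{i,1})\geq\wt(\chi_{i,2}).
\]
Here $\wt(\chi)$ is the real number with $|\chi|=|\cdot|^{\wt(\chi)}$. Every irreducible generic representation is a standard module, and every irreducible representation is the unique irreducible quotient of one. Composing the $L$-parameter of this quotient with the Asai cube representation gives an eight-dimensional representation $\As\Pi$ of the Weil--Deligne group $W_F'$. It has factors $L(s,\As\Pi)$, $\varepsilon(s,\As\Pi,\psi)$, and $\gamma(s,\As\Pi,\psi)$.

Let $\omega_\Pi$ be the central character and $\omega=\omega_\Pi|_{F^\times}$. Garrett's integral \cite{Gar}, in the form given by Piatetski-Shapiro--Rallis \cite{PSR} and Ikeda \cite{Ike89,Ike92}, leads to the local integrals
\[
Z(f_s,W)=\int_{F^\times U_0\backslash G}f_s(\eta g)W(g)\,dg .
\]
Here $G=\{g\in\GL_2(E)\mid\det g\in F^\times\}$ is embedded in $\GSp_6(F)$ by means of a basis $\alpha$ of $E$, $f_s$ is a good section of a degenerate principal series $I(\omega,s)$, and $W$ lies in the Whittaker model $\W(\Pi)$ of $\Pi$ for the character $\psi\circ\tr_{E/F}$. The definitions, including that of the normalized intertwining operator $M^*$, are in \S\,\ref{S:zeta}. Put $\Pi^\vee=\Pi\otimes(\omega_\Pi^{-1}\circ\det)$ and $W^\vee=W\cdot(\omega_\Pi^{-1}\circ\det)$. Then $\Pi^\vee$ is the standard module with the dual parameter. Finally let
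\begin{equation}\label{E:c}
c(s)=\omega(\Delta)|\Delta|^{2s-1}\omega_{\mathbb K/F}(-1),
\end{equation}
where $\Delta=\det(\tr_{E/F}(\alpha_i\alpha_j))$ and $\omega_{\mathbb K/F}$ is the quadratic character of the discriminant algebra $\mathbb K$ of $E$.

\begin{thm}\label{T:main}
Let $F$ be any local field and $\Pi$ any standard module of $\GL_2(E)$.
\begin{enumerate}
\item For every good section $f_s$ and every $W\in\W(\Pi)$, the quotient $Z(f_s,W)/L(s,\As\Pi)$ extends to an entire function.
\item We have $Z(M^*f_s,W^\vee)=c(s)\,\gamma(s,\As\Pi,\psi)\,Z(f_s,W)$.
\item For every $s_0\in\C$, there are a good section $f_s$ and a $K_E$-finite $W\in\W(\Pi)$ such that the entire function in {\rm(1)} is non-zero at $s_0$. Here $K_E$ is the standard maximal compact subgroup of $\GL_2(E)$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $F$ of characteristic zero and $\Pi$ irreducible, (2) is the main theorem of Chen \cite[Theorem 1.1]{Che}. It completed work of Piatetski-Shapiro--Rallis \cite{PSR}, Ikeda \cite{Ike89}, Ramakrishnan \cite{Ram}, and Chen--Cheng--Ishikawa \cite{CCI}. We use Chen's theorem, for tempered $\Pi$, as an input. The new points are (3) without any restriction on $\Pi$, and the whole theorem in positive characteristic and for reducible standard modules.
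\end{rmk}

Let $L_{\rm PSR}$, $\varepsilon_{\rm PSR}$, and $\gamma_{\rm PSR}$ be the factors defined by the zeta integrals (see \S\,\ref{SS:factors}).

\begin{corollary}\label{C:main}
For every local field $F$ and every standard module $\Pi$ of $\GL_2(E)$,
\begin{align*}
L_{\rm PSR}(s,\As\Pi)&=L(s,\As\Pi),\\
\varepsilon_{\rm PSR}(s,\As\Pi,\psi,\alpha)&=c(s)\,\varepsilon(s,\As\Pi,\psi),\\
\gamma_{\rm PSR}(s,\As\Pi,\psi,\alpha)&=c(s)\,\gamma(s,\As\Pi,\psi).
\end{align*}
In particular, when $F$ is non-archimedean with residue field of order $q$, the integrals $Z(f_s,W)$ span $L(s,\As\Pi)\,\C[q^s,q^{-s}]$.
\end{corollary}

For archimedean $F$, the factor $L_{\rm PSR}$ is only defined up to an entire function without zeros. The corollary then says that $L(s,\As\Pi)$ is an admissible choice.

\begin{rmk}
In characteristic zero, Chen \cite[Corollary 1.3]{Che} obtained the first two identities for nearly tempered $\Pi$. When the $\pi_i$ have unitary central characters, his hypothesis reads $A<1/2$, with $A$ as in (\ref{E:A}). For local components of cusp forms see also \cite[Theorem 4.4.1]{Ram} and \cite[Theorem D]{CCI}, and for archimedean computations see \cite{Ike99}.

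Under Chen's hypothesis, $L(s,\As\Pi)$ and $L(1-s,\As\Pi^\vee)$ have no common pole, so the $\gamma$-factor determines the $L$-factor. In general they do have common poles. For example, let $\tau$ be a supercuspidal representation with $\tau\otimes\chi\simeq\tau$ for a character $\chi\neq1$. The representation $\Pi=\tau\times\tau^\vee\times\Ind(\chi|\cdot|^{1/2}\otimes|\cdot|^{-1/2})$ is irreducible and generic, and both factors have a pole at $s=1/2$. Such poles have to be found in the integrals themselves.
\end{rmk}

\subsection{An outline of the proof}
We rewrite $Z(f_s,W)$ as an integral over the seven-dimensional cone $\X$ of Lagrangian $3$-vectors, on which $\SL_2(E)$ has an open orbit. The Rankin--Selberg and Asai integrals for $\GL_2$ have the same shape, with $\X=F^2\smallsetminus\{0\}$. We need them for all standard modules in all characteristics, so we treat the two kinds of integrals together.

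In \S\,\ref{S:FE} we prove (1) and (2). For tempered $\Pi$ in positive characteristic, we approximate $F$ by fields of characteristic zero, following Deligne \cite{Del}. Each coefficient of the zeta integral, as a series in $q^{-s}$, is a finite sum and stabilizes along the approximation. Whittaker functions and intertwining operators were compared over close fields by Lemaire \cite{Lem} and Ganapathy \cite{Gan}, and we prove the simple cases that we need. The passage from tempered to arbitrary $\Pi$ is the argument of Beuzart-Plessis \cite[Proposition 2.8.1]{BP}, which is also used in \cite{Che}.

The main work is (3), in \S\,\ref{S:poles}. By the functional equation it suffices to treat $\Re(s_0)>0$. The exponents of $\As\Pi$ have the form $\pm a_{\sigma_1}\pm a_{\sigma_2}\pm a_{\sigma_3}$, where the $a_\sigma\geq0$ are indexed by the three geometric points of $E$. There are two cases.
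\begin{itemize}
\item If one $a_\sigma$ is at least the sum of the other two, the poles with $\Re(s)>0$ are those of an $L$-factor attached to a smaller algebra. We realize the zeta integral for that algebra on a slice of $\X$.
\item If the $a_\sigma$ satisfy the strict triangle inequalities, these poles are those of a Tate factor over $F$ times a Tate factor over $E$. We obtain both factors at once from a kernel formula near the closed orbit.
\end{itemize}
The idea of finding the integrals for a smaller group among those for an induced representation goes back to Jacquet, Piatetski-Shapiro, and Shalika \cite[\S\,9]{JPSS}. For good sections, compare Yamana's treatment of the doubling method \cite{Yam}.

\subsection{Notation}
We write $|\cdot|$ for the normalized absolute value of $F$ and for its extension to a separable closure $F^s$. If $F$ is non-archimedean, $\o$ is its ring of integers and $\varpi$ is a uniformizer.

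From now on $E=E_1\times\cdots\times E_r$ may have any degree $d\leq3$, and $d_i=[E_i:F]$. We put $\tr=\tr_{E/F}$, ${\rm N}={\rm N}_{E/F}$, and $\psi_E=\psi\circ\tr$, and we fix $\theta\in E$ with $\tr\theta=1$. The letter $\sigma$ runs over the $d$ homomorphisms $E\to F^s$. Set $|u|_E=\prod_\sigma|\sigma u|$ and $\|u\|=\max_\sigma|\sigma u|$. Given numbers $a_i$, we write $a_\sigma=a_i$ when $\sigma$ factors through $E_i$. In $\GL_2$ we use the upper triangular Borel subgroup $B$, its unipotent radical $N$, and
\[
\ba(y)=\bp y&0\\0&1\ep,\quad \bm(u)=\bp u&0\\0&u^{-1}\ep,\quad \bn(x)=\bp1&x\\0&1\ep,\quad \bar\bn(x)=\bp1&0\\x&1\ep,\quad w=\bp0&1\\-1&0\ep .
\]
Archimedean representations are smooth Fr\'echet representations of moderate growth. The letter $p$ denotes a continuous seminorm, which may change from line to line. We ignore positive constants that come from the Haar measures in the zeta integrals.

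\section{Standard modules and Whittaker functions}\label{S:Whittaker}

Standard modules are defined for any $d$ as in the introduction. Call $\Pi$ \emph{normalized} if each $\pi_i$ has unitary central character. In this case put $a_i=\wt(\chi_{i,1})\geq0$ if $\pi_i$ is induced, and $a_i=0$ otherwise. Set
\begin{equation}\label{E:A}
A=\sum_\sigma a_\sigma,\qquad a=\max_\sigma a_\sigma .
\end{equation}
Let $\Lambda$ be the space of $\lambda\in\C^r$ with $\lambda_i=0$ whenever $\pi_i$ is square-integrable. Define $\Pi_\lambda$ by replacing each induced factor of $\Pi$ with
\[
\Ind(\chi_{i,1}|\cdot|_{E_i}^{\lambda_i-a_i}\otimes\chi_{i,2}|\cdot|_{E_i}^{a_i-\lambda_i}),
\]
and put $|\lambda|=\sum_\sigma|\Re\lambda_\sigma|$. The central character does not depend on $\lambda$. We have $\Pi=\Pi_{(a_1,\dots,a_r)}$, and $\Pi_\lambda$ is irreducible and tempered when $|\lambda|=0$.

The Whittaker functions of $\Ind(\chi_1\otimes\chi_2)$ are the Jacquet integrals $W_h$, which satisfy
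\begin{equation}\label{E:Jacquet}
W_h(\ba(y)g)=\chi_2(y)|y|_E^{1/2}\int_Eh(w^{-1}\bn(x)g)\psi_E(-xy)\,dx .
\end{equation}
The integral converges absolutely when $\wt(\chi_{i,1})>\wt(\chi_{i,2})$ for all $i$, and it has an entire continuation in $\lambda$. Restricting the induced factors to the maximal compact subgroups, we realize all $\Pi_\lambda$ on one space $\mathcal V$. Each $h\in\mathcal V$ gives a holomorphic family $W_{h,\lambda}\in\W(\Pi_\lambda)$.

We use the following standard estimate; see \cite[\S\,2.6]{BP} and \cite[Lemma 2.1]{Che}. Its non-archimedean proof does not depend on the characteristic. For $\epsilon>0$, $n\geq0$, and $\lambda$ in a compact set,
\begin{equation}\label{E:estimate}
|W_{h,\lambda}(\ba(y)k)|\leq p(h)(1+\|y\|)^{-n}\prod_\sigma|\sigma y|^{1/2-|\Re\lambda_\sigma|-\epsilon}\qquad(y\in E^\times,\ k\in K_E).
\end{equation}
In the non-archimedean case the left-hand side vanishes for $\|y\|$ larger than a bound depending only on $\psi_E$ and the level of $h$. We call $y\mapsto W(\ba(y))$ the \emph{Kirillov function} of $W$.

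\begin{lemma}\label{L:Kirillov}
Let $\Pi$ be a standard module.
\begin{enumerate}
\item Every element of $C_c^\infty(E^\times)$ is a Kirillov function.
\item If $\Pi=\Ind(\chi_1\otimes\chi_2)$, then so is $\chi_2(y)|y|_E^{1/2}\varphi(y)$ for every Schwartz function $\varphi$ on $E$.
\item Let $E=F$ and $s_0\in\C$. There is $W\in\W(\Pi)$ such that $L(s,\Pi)^{-1}\int_{F^\times}W(\ba(t))|t|^{s-1/2}d^\times t$ is holomorphic and non-zero at $s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $\Pi(\bn(x))W$ against a Schwartz function multiplies the Kirillov function by the Fourier transform of that function. The Kirillov functions have no common zero, so (1) follows by a partition of unity. For (2), apply (\ref{E:Jacquet}) to $h$ such that $x\mapsto h(w^{-1}\bn(x))$ is a Schwartz function. Assertion (3) is in \cite{JL} for irreducible $\Pi$. In the induced case it follows from the same computation. Since $\wt(\chi_1)\geq\wt(\chi_2)$, the sections $\chi_1(\det g)|\det g|^{1/2}\int\Phi((0,t)g)\chi_1\chi_2^{-1}(t)|t|\,d^\times t$ converge, and their integrals include all products of Tate integrals for $\chi_1$ and $\chi_2$.
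\end{proof}

\section{Asai factors via the Weil--Deligne representations}\label{S:Galois}

Let $\As\pi_i$ be the tensor induction of the parameter of $\pi_i$ from $W_{E_i}'$ to $W_F'$, and let $\As\Pi=\bigotimes_i\As\pi_i$. For the zero algebra it is the trivial representation. The factors are those of \cite{Tate}, and
\[
\gamma(s,\As\Pi,\psi)=\varepsilon(s,\As\Pi,\psi)L(1-s,\As\Pi^\vee)/L(s,\As\Pi).
\]
Twisting $\Pi$ by a character $\chi$ of $E^\times$ twists $\As\Pi$ by $\chi|_{F^\times}$. Suppose that $\Pi=\Ind(\chi_1\otimes\chi_2)$. Grouping the standard basis of $(\C^2)^{\otimes d}$ into Galois orbits gives
\begin{equation}\label{E:As}
\As\Pi=\chi_1|_{F^\times}\oplus\chi_2|_{F^\times}\oplus
\begin{cases}\Ind_E^F(\chi_1\chi_2^{-1}\cdot\chi_2\circ{\rm N})&\text{if }d=2,\\ \Ind_E^F(\mu)\oplus\Ind_E^F(\mu')&\text{if }d=3,\end{cases}
\end{equation}
where
\[
\mu=\chi_1\chi_2^{-1}\cdot(\chi_2\circ{\rm N}),\qquad\mu'=\chi_1^{-1}\chi_2\cdot(\chi_1\circ{\rm N}).
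\]
For any normalized $\Pi$, the representation $\As\Pi_\lambda$ is therefore a direct sum of fixed tempered representations twisted by characters $|\cdot|^{l(\lambda)}$, with $l(\lambda)$ of the form $\sum_\sigma\pm\lambda_\sigma$. Hence $L(s,\As\Pi_\lambda)^{-1}$ and $\varepsilon(s,\As\Pi_\lambda,\psi)^{\pm1}$ are entire in $(s,\lambda)$. They grow at most exponentially on vertical strips, locally uniformly in $\lambda$.

\begin{lemma}\label{L:dichotomy}
Let $\Pi$ be normalized. Then $L(s,\As\Pi)$ has no pole with $\Re(s)>A$. Moreover, on the half-plane $\Re(s)>0$ the following hold.
\begin{enumerate}
\item Suppose $2a\geq A>0$. Write $E=E'\times E''$ and $\Pi=\Pi'\times\Pi''$, where $E'=E_i$ with $a_i=a$. Then $[E':F]\leq2$, $\Pi'=\Ind(\chi_1\otimes\chi_2)$, and $L(s,\As\Pi)$ has the same poles, with multiplicities, as $L(s,\chi_2|_{F^\times}\otimes\As\Pi'')$.
\item Suppose $2a<A$. Then $d=3$, all $a_i$ are positive, $\Pi=\Ind(\chi_1\otimes\chi_2)$, and $L(s,\As\Pi)$ has the same poles, with multiplicities, as $L(s,\chi_2|_{F^\times})L_E(s,\mu)$. Here $L_E$ is the Tate factor over $E$.
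\end{enumerate}
\end{lemma}

\begin{proof}
The $L$-factor of a tempered representation has no pole with $\Re(s)>0$, and all exponents of $\As\Pi$ are at least $-A$. This gives the first assertion.

In (1) put $d'=[E':F]$. Then $d'a\leq A\leq2a$, so $d'\leq2$. The summands of $\As\Pi'$ other than $\chi_2|_{F^\times}$ have exponents at least $(2-d')a$. The exponents of $\As\Pi''$ are at least $d'a-A$. The sum of these bounds is $2a-A\geq0$.

In (2), the sum of any two $a_\sigma$ is less than $A$. So $d=3$ and every $a_\sigma$ is positive. In (\ref{E:As}), $\chi_1|_{F^\times}$ has exponent $A$ and $\mu'$ has exponent $A-2a_i>0$ on $E_i^\times$.
\end{proof}

\section{Asai cube factors via the local zeta integrals}\label{S:zeta}

\subsection{Preliminaries}
Let $d=3$. Equip the space $V=E^2$ of row vectors with the symplectic form $\tr(x_1y_2-x_2y_1)$. Then $G\subset\GSp(V)$, and the similitude character $\nu$ restricts to $\det$ on $G$. If $\alpha^*$ is the basis dual to $\alpha$, the basis $(\alpha_i^*,0),(0,\alpha_i)$ identifies $\GSp(V)$ with $\GSp_6(F)$.

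Let $\X\subset\wedge^3V$ be the set of non-zero vectors $v_1\wedge v_2\wedge v_3$ such that $v_1,v_2,v_3$ span a Lagrangian subspace. It is a smooth irreducible variety of dimension $7$, homogeneous under $\Sp(V)$. Put
\[
\be=\bigwedge_{i=1}^3(0,\alpha_i),\qquad x_0=\bigwedge_{i=1}^3(\tr\alpha_i,\ \alpha_i-\theta\tr\alpha_i),\qquad U_0=\{\bn(y)\mid\tr y=0\}.
\]
The vector $x_0$ is independent of $\theta$, and its Lagrangian is $\{(x,y)\mid x\in F,\ \tr y=0\}$. For $y\in E$ and $t\in F^\times$,
\begin{equation}\label{E:x0}
x_0\bn(y)=x_0+\tr(y)\be,\qquad x_0\ba(t)=tx_0,\qquad x_0\bm(t)=t^{-1}x_0 .
\end{equation}
Choose $\eta\in\Sp(V)$ with $\be\eta=x_0$. In characteristic zero, taking $\theta=1/3$ shows that this is the normalization of \cite[\S\,4.1]{Che}.

Let $\Sym(E)$ be the space of $F$-linear maps $b:E\to E$ that are self-adjoint for the trace form. The vectors $x(b)=\bigwedge_i(\alpha_i^*,b\alpha_i^*)$ parametrize the big cell of $\X/F^\times$.

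Over $F^s$, the idempotents $\epsilon_i$ of $E\otimes F^s$ give a basis $e_i^*=(\epsilon_i,0)$, $e_i=(0,\epsilon_i)$ of $V$. Let $\|\cdot\|$ be the corresponding maximum norm on $\wedge^3V$. For some $C$ with $C^2=\Delta$,
\begin{equation}\label{E:split}
x_0=C\,(e_1^*+e_2^*+e_3^*)\wedge(e_1\wedge e_2+e_2\wedge e_3+e_3\wedge e_1).
\end{equation}

\begin{lemma}\label{L:geometry}
\begin{enumerate}
\item The map $g\mapsto x_0g$ is an open embedding of $U_0\backslash\SL_2(E)$ in $\X$. The complement of its image $\X^\circ$ has measure zero.
\item There is an $\SL_2(E)$-equivariant polynomial map $\br=(\br_1,\br_2):\X\to E^2$ with $\br(x_0)=(0,1)$. The map $z(b)=-\br_1(x(b))$ is an $F$-linear surjection $\Sym(E)\to E$.
\item For $x\in F$, $u\in E^\times$, and $k\in K_E\cap\SL_2(E)$,
\[
\|x_0\bn(x\theta)\bm(u)k\|\asymp|\Delta|^{1/2}|u|_E^{-1}\max\{|x|,\|u\|^2\},
\]
with equality if $F$ is non-archimedean.
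\end{enumerate}
\end{lemma}

\begin{proof}
Work over $F^s$. Let $V_i$ be spanned by $e_i^*,e_i$, with indices modulo $3$. Write the component of $x$ in $V_i\otimes\wedge^2V_{i+1}$ as $-Cv_i\wedge e_{i+1}^*\wedge e_{i+1}$, and put $\br(x)=v_1+v_2+v_3$. This map is equivariant, and $\br(x_0)=(0,1)$ by (\ref{E:split}).

An element fixing $x_0$ therefore lies in $N$, and then in $U_0$ by (\ref{E:x0}). This holds for points in any algebra, so the scheme-theoretic stabilizer is $U_0\simeq\mathbb G_a^2$. The orbit has dimension $7$ and is open. Since $H^1(F,U_0)=1$, its $F$-points form one orbit. This proves (1).

On the dense orbit, $\br$ is determined by $\br(x_0)$, so it is defined over $F$. Expanding $\bigwedge_i(e_i^*+\sum_jb_{ij}e_j)$ shows that $z(b)$ is a fixed non-zero multiple of $(b_{23},b_{13},b_{12})$. This proves (2).

By (\ref{E:x0}) and (\ref{E:split}), the non-zero coordinates of $x_0\bn(x\theta)\bm(u)$ are $\pm C\,{\rm N}(u)^{-1}$ times $x$ or $u_iu_j$, for $1\leq i,j\leq3$. This proves (3).
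\end{proof}

\subsection{Local zeta integrals and local factors}\label{SS:factors}
Let $P$ be the Siegel parabolic subgroup stabilizing $F\be$, let $U$ be its unipotent radical, and let $K$ be the standard maximal compact subgroup of $\GSp_6(F)$. The degenerate principal series $I(\omega,s)$ of \cite[\S\,4.2]{Che} consists of the functions
\begin{equation}\label{E:section}
f(g)=\omega(\nu(g))|\nu(g)|^{3s+3/2}\phi(\be g),
\end{equation}
where $\phi$ is a smooth function on $\X$ with $\phi(tx)=\omega(t)^{-1}|t|^{-2s-1}\phi(x)$ for $t\in F^\times$. We write $\phi_s$ for the function attached to $f_s$.

Let $J$ be the $3\times3$ antidiagonal matrix of ones and ${\rm w}=\left(\begin{smallmatrix}0&-J\\J&0\end{smallmatrix}\right)$. Define $M^*:I(\omega,s)\to I(\omega^{-1},1-s)$ by meromorphic continuation of
\[
M^*f(g)=\gamma(2s-2,\omega,\psi)\gamma(4s-3,\omega^2,\psi)\,\omega(\nu(g))\int_Uf({\rm w}^{-1}ug)\,du .
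\]
Here $du$ is the product of the self-dual measures on the six independent entries of $U$. By the rank one formula for the Plancherel measure, this is the normalization of \cite{Che}.

A section is \emph{flat} if its restriction to $K$ is independent of $s$. A \emph{holomorphic} (resp.\ \emph{meromorphic}) section is a finite sum of $K$-finite flat sections with entire (resp.\ meromorphic) coefficients. For non-archimedean $F$ the coefficients are required to be rational in $q^{-s}$. A meromorphic section $f_s$ is \emph{good} if
\[
\frac{f_s}{L(2s+1,\omega)L(4s,\omega^2)}\qquad\text{and}\qquad\frac{M^*f_s}{L(3-2s,\omega^{-1})L(4-4s,\omega^{-2})}
\]
are both holomorphic. If $\omega$ is unitary and $f_s$ is good, then $f_s$ has no pole for $\Re(s)>0$, and $M^*f_s$ has no pole for $\Re(s)<1$.

\begin{lemma}\label{L:M}
\begin{enumerate}
\item We have $M^*\circ M^*={\rm id}$, and every holomorphic section is good.
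\item Let $F$ be archimedean, $\omega$ unitary, and $f_s$ the flat section extending a smooth function $f$ on $K$. Then $M^*f_s$ is holomorphic for $\Re(s)<1$. On each closed vertical strip in this half-plane, $\sup_K|M^*f_s|\leq p(f)(1+|s|)^n$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero, (1) is known; see \cite[Lemma 1.3]{Ike92} and \cite[\S\,4.2]{Che}. In positive characteristic it is proved in Lemma \ref{L:transferM} below.

For (2), the integral defining $M^*f_s(k)$ is $\int_{\X/F^\times}\phi_s(xk)\omega(l(x))|l(x)|^{2s-3}dx$, where $l$ is a Pl\"ucker coordinate. Take a partition of unity on the compact space $\X/F^\times$, and integrate by parts in each chart using Bernstein's functional equation for $l$ \cite{Ber}. With Stirling's formula, this gives the bound outside small discs around finitely many possible poles in the strip. The polar parts depend continuously on $f$. They vanish for $K$-finite $f$ by (1), hence for all $f$. The maximum principle gives the bound inside the discs.
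\end{proof}

The factor $\gamma_{\rm PSR}$ is the ratio $Z(M^*f_s,W^\vee)/Z(f_s,W)$. For non-archimedean $F$, $L_{\rm PSR}$ is the generator of the $\C[q^{\pm s}]$-module spanned by the integrals of good sections, normalized to be the inverse of a polynomial in $q^{-s}$ with constant term $1$. For archimedean $F$, it is a meromorphic function without zeros having properties (1) and (3) of Theorem \ref{T:main}. Finally,
\[
\varepsilon_{\rm PSR}(s,\As\Pi,\psi,\alpha)=\gamma_{\rm PSR}(s,\As\Pi,\psi,\alpha)L_{\rm PSR}(s,\As\Pi)/L_{\rm PSR}(1-s,\As\Pi^\vee).
\]
In positive characteristic, the existence of these factors is part of what we prove.

Twisting each $\pi_i$ by $|\det|_{E_i}^{u_i}$ shifts $s$ by $u=\sum d_iu_i$ in all these objects and in $c(s)$. Indeed, multiplication by $|\nu|^u$ identifies $I(\omega|\cdot|^{2u},s)$ with $I(\omega,s+u)$, compatibly with $M^*$. \emph{We therefore assume that $\Pi$ is normalized, unless stated otherwise.}

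\subsection{A common form for the quadratic and cubic integrals}
If $d=3$, put $H=\SL_2(E)$ and $\delta=1$. If $d=2$, put $H=\SL_2(F)$, $\X=\X^\circ=F^2\smallsetminus\{0\}$, and $x_0=(0,1)$, and fix $\delta\in E^\times$ with $\tr\delta=0$. In both cases define a function on $\X^\circ=x_0H$ by
\begin{equation}\label{E:kappa}
\kappa_W(s,x_0g)=\int_{F^\times}W(\ba(\delta t)g)|t|^{s-d/2}\,d^\times t\qquad(g\in H).
\end{equation}
By (\ref{E:estimate}) it converges for $\Re(s)>A$. Since $tx_0=x_0\bm(t^{-1})$, we have
\begin{equation}\label{E:homogeneity}
\kappa_W(s,tx)=\omega(t)|t|^{2s-d}\kappa_W(s,x),\qquad\kappa_W(s,xg)=\kappa_{\Pi(g)W}(s,x)\quad(g\in H).
\end{equation}
Using the invariant measure on $\X$, put
\[
\Psi(s,\Phi,W)=\int_\X\Phi(x)\kappa_W(s,x)\,dx .
\]
For $d=2$ and $\Phi$ in the Schwartz space $\mathcal S(F^2)$, this is the Rankin--Selberg or Asai integral
\[
\int_{N(F)\backslash\GL_2(F)}W(\ba(\delta)g)\Phi((0,1)g)|\det g|^s\,dg .
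\]
For $d=3$, write elements of $G$ as $\ba(t)g$ with $t\in F^\times$ and $g\in H$. The measure on $U_0\backslash G$ becomes $|t|^{-2}d^\times t\,dg$. By (\ref{E:x0}) and (\ref{E:section}), $f_s(\eta\ba(t)g)=|t|^{s+1/2}\phi_s(x_0g)$. Hence
\begin{equation}\label{E:cone}
Z(f_s,W)=\int_{\X/F^\times}\phi_s(x)\kappa_W(s,x)\,dx .
\end{equation}
Scaling by $t$ multiplies the measure on $\X$ by $|t|^4$. So for $\Phi\in C_c^\infty(\X)$,
\begin{equation}\label{E:Mellin}
\Psi(s,\Phi,W)=Z(f_s^\Phi,W),\qquad\text{where}\quad\phi^\Phi_s(x)=\int_{F^\times}\Phi(tx)\omega(t)|t|^{2s+1}d^\times t .
\end{equation}
Here $f_s^\Phi$ is an entire family of smooth vectors. If $F$ is non-archimedean, the flat section extending $f$ equals $f_s^\Phi$, where $\Phi(\be k)=f(k)$ for $k\in\Sp_6(\o)$ and $\Phi=0$ elsewhere.

We now introduce uniform notation.
\begin{itemize}
\item For $d=3$, let $\mathcal T$ be the space of restrictions to $K$ of the elements of $I(\omega,s)$. For $f\in\mathcal T$ with flat extension $f_s$, put $Z(s,f,W)=Z(f_s,W)$ and $Z^\vee(s,f,W)=Z(M^*f_s,W^\vee)$. The function $c(s)$ is (\ref{E:c}).
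\item For $d=2$, let $\mathcal T=\mathcal S(F^2)$. Put $Z(s,f,W)=\Psi(s,f,W)$ and $Z^\vee(s,f,W)=\Psi(1-s,\hat f,W^\vee)$, where $\hat f(x,y)=\int f(u,v)\psi(uy-vx)\,du\,dv$ for the self-dual measure. Put $c(s)=|\delta|_E^{s-1/2}\varepsilon(1/2,\omega_{E/F},\psi)^{-1}$.
\end{itemize}

\begin{lemma}\label{L:convergence}
\begin{enumerate}
\item The integral $Z(s,f,W_{h,\lambda})$ converges absolutely for $\Re(s)>|\lambda|$. It is bounded by $p(f)p(h)$ when $(\Re(s),\lambda)$ stays in a compact subset of this region. For $d=3$ one may take $p(f)=\sup_K|f|$.
\item Let $F$ be non-archimedean. Then $Z(s,f,W)=\sum_{j\geq j_0}c_jq^{-js}$. In Iwasawa coordinates, each $c_j$ is the integral of a locally constant function over a compact set. These sets and $j_0$ can be bounded in terms of $\psi$, the data $\alpha$ or $\delta$, the level of $W$, and, for $d=2$, the support of $f$.
\end{enumerate}
\end{lemma}

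\begin{proof}
Let $d=3$ and $g=\bn(x\theta)\bm(u)k$. The measure on $\X^\circ$ is $|u|_E^{-2}dx\,d^\times u\,dk$, and $|W(\ba(t)g)|=|W(\ba(tu^2)k)|$. Also $|\phi_s(x_0g)|\ll\sup_K|f|\cdot\|x_0g\|^{-2\Re(s)-1}$. Modulo $F^\times$ we may assume $\|u\|\asymp1$. By (\ref{E:estimate}) and Lemma \ref{L:geometry}(3), the integral (\ref{E:cone}) is majorized by $\sup_K|f|\cdot p(h)$ times
\[
\int_F\max\{|x|,1\}^{-2\Re(s)-1}dx\int_{F^\times}\frac{|t|^{\Re(s)-|\lambda|-3\epsilon}}{(1+|t|)^n}\,d^\times t\int_{\|u\|\leq1}\prod_\sigma|\sigma u|^{2(\Re(s)-|\Re\lambda_\sigma|-\epsilon)}d^\times u .
\]
This is finite for small $\epsilon$ and large $n$, which proves (1).

For (2), use (\ref{E:Mellin}). The coefficient $c_j$ comes from the set $|t|=q^{-j}$. On the support of the integrand, $\|x_0g\|\ll1$ and $|t|\|u\|^2\ll1$. The first inequality gives
\[
\max\{|x|,\|u\|^2\}\ll|u|_E\leq\|u\|^2\min_\sigma|\sigma u| .
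\]
So $\min_\sigma|\sigma u|\gg1$, and hence $|t|\ll1$. For fixed $|t|$, the element $u$ lies in a compact subset of $E^\times$, and $x$ is bounded.

For $d=2$, write $g=\bm(u^{-1})k$ with $u\in F^\times$. The substitution $t\mapsto tu^2$ majorizes the integral by $\int|W(\ba(\delta t)k)||t|^{\Re(s)-1}|f((0,u)k)||u|^{2\Re(s)}d^\times t\,d^\times u\,dk$, which gives (1). Before the substitution, $|u|\ll1$ and $|t|\ll|u|^2$ on the support, which gives (2).
\end{proof}

The following known result is our starting point.

\begin{thm}[{\cite[Theorem 1.1]{Che} for $d=3$; \cite[Theorem A]{CCI} for $d=2$}]\label{T:known}
Let $F$ have characteristic zero, and let $\Pi$ be irreducible and tempered. For $0<\Re(s)<1$,
\begin{equation}\label{E:FE}
Z^\vee(s,f,W)=c(s)\gamma(s,\As\Pi,\psi)Z(s,f,W).
\end{equation}
\end{thm}

For $d=2$ see also \cite[Theorem 1]{BP}. In the archimedean case, the identity extends from $K$-finite data to smooth data by Lemmas \ref{L:M}(2) and \ref{L:convergence}(1).

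\section{The functional equation}\label{S:FE}

\subsection{Close local fields}
In this subsection $F$ has positive characteristic and $\Pi$ is irreducible and tempered. Choose local fields $F_n$ of characteristic zero, with uniformizers $\varpi_n$, and isomorphisms $\o/\varpi^n\simeq\o_n/\varpi_n^n$ sending $\varpi$ to $\varpi_n$. We use the following results of Deligne \cite[\S\,3]{Del}; see also \cite[\S\,2.1]{Gan}.
\begin{itemize}
\item The Weil groups of $F$ and $F_n$ are isomorphic modulo their $n$-th upper ramification subgroups, compatibly with class field theory.
\item For large $n$, the algebra $E$ corresponds to an \'etale $F_n$-algebra, which we denote by $E^{(n)}$. There is a compatible isomorphism $\o_E/\varpi^n\simeq\o_{E^{(n)}}/\varpi_n^n$, and the isomorphism of Weil groups restricts to the analogous ones for the factors of $E$ and $E^{(n)}$.
\item A given representation of $W_F'$ or $W_{E_i}'$ thus has a counterpart for large $n$. The two have the same $L$-factor. They have the same $\varepsilon$-factor if the additive characters have the same conductor and correspond on a sufficiently large fractional ideal.
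\end{itemize}

For $x_n\in F_n$ and $x\in F$, write $x_n\to x$ if there is $j$ such that $\varpi_n^jx_n$ and $\varpi^jx$ are integral and, for every $m$, their classes modulo $\varpi^m$ correspond for all large $n$. Use the same notation for $E$, for vectors, and for matrices. Sums, products, traces, and inverses of invertible elements respect this convergence. Every bounded sequence has a convergent subsequence.

For functions, write $\varphi_n\to\varphi$ if $\varphi_n(x_n)=\varphi(x)$ for all large $n$ whenever $x_n\to x$. A compactly supported locally constant function $\varphi$ has an evident counterpart for large $n$, with the same integral for matching Haar measures. If $\varphi_n\to\varphi$ and the supports are uniformly compact, then $\varphi_n$ equals this counterpart for large $n$. Otherwise a convergent subsequence of points where they differ would give a contradiction. In particular,
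\begin{equation}\label{E:integrals}
\int\varphi_n=\int\varphi\qquad\text{for large }n.
\end{equation}

Choose $\psi_n\to\psi$ with the same conductor. Choose $\alpha_n\to\alpha$, $\theta_n\to\theta$, and $\delta_n\to\delta$, subject to the same conditions on traces. Let $\Pi_n$ be the irreducible representation of $\GL_2(E^{(n)})$ whose parameter is the counterpart of that of $\Pi$; the correspondence for $\GL_2$ in all characteristics is in \cite{BH}. Then $\Pi_n$ is tempered, and $\As\Pi_n$ is the counterpart of $\As\Pi$. Consequently $L(s,\As\Pi_n)$, $\varepsilon(s,\As\Pi_n,\psi_n)$, and $c(s)$ agree with the factors over $F$ for large $n$.

\begin{lemma}\label{L:transferW}
For every $W\in\W(\Pi)$ there are $W_n\in\W(\Pi_n)$, of level bounded independently of $n$, with $W_n\to W$.
\end{lemma}

\begin{proof}
We may assume that $E$ is a field. The assertion is stable under sums and right translations. So we may assume that the Kirillov function $\xi$ of $W$ lies in $C_c^\infty(E^\times)$. Let $W_n$ have as Kirillov function the counterpart $\xi_n$ of $\xi$.

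Suppose that $\xi$ and $\omega_\Pi$ are invariant under $1+\varpi^m\o_E$. By the local functional equation of \cite[Theorem 2.18]{JL}, $\Pi(w)\xi$ is determined by $\xi$, $\omega_\Pi$, and the factors $\gamma(s,\Pi\otimes\chi,\psi_E)$ with $\chi$ trivial on $1+\varpi^m\o_E$. There are finitely many such $\chi$ up to unramified twist. Hence, for large $n$, $\Pi_n(w)\xi_n$ and $\Pi(w)\xi$ are the same function on $E^\times/(1+\varpi^m\o_E)$.

In particular, $\xi_n$ and $\Pi_n(w)\xi_n$ have uniformly bounded support. So $W_n$ is fixed by $\bn(x)$ and $\bar\bn(x)$ for $x$ in a fixed small ideal. It is also fixed by the diagonal matrices congruent to $1$ modulo $\varpi_n^m$. Thus its level is bounded.

Applying the same argument to $\Pi(\bn(x))\xi$ shows that $W_n(g_n)=W(g)$ for large $n$ whenever $g_n\to g\in BwN$. This set is dense and the levels are bounded, so the same holds for every $g$.
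\end{proof}

For $d=3$ and $n\geq m$, we identify flat sections of level $m$ over $F$ and over $F_n$ by viewing them as functions on $\GSp_6(\o/\varpi^m)$. Here $m$ is at least the conductor of $\omega$.

\begin{lemma}\label{L:transferM}
For large $n$, the operators $M^*$ over $F$ and over $F_n$ act on sections of level $m$ by the same matrix of rational functions of $q^{-s}$. Consequently Lemma \ref{L:M}(1) holds over $F$.
\end{lemma}

\begin{proof}
The normalizing $\gamma$-factors agree. Embed $I(\omega,s)$ in a principal series induced from the Borel subgroup. The integral over $U$ is then a product of six operators attached to simple reflections. For a simple root $\beta$, with root subgroups $u_{\pm\beta}$, such an operator sends $f$ to the function on $K$ given by
\[
k\longmapsto\int_\o f(w_\beta^{-1}u_\beta(x)k)\,dx+\int_{\varpi\o}\chi_\beta(\pm y)|y|^{-1}f(u_{-\beta}(y)k)\,dy .
\]
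Here $\chi_\beta$ has the form $\omega|\cdot|^{2s-j}$ or $\omega^2|\cdot|^{4s-j}$ with $j$ an integer. The expression is a finite sum plus a geometric series. It depends only on the volume of $\o$, on $f$ as a function on $\GSp_6(\o/\varpi^m)$, and on $\chi_\beta$ as a character of $F^\times/(1+\varpi^m\o)$. These data are the same over $F_n$.
\end{proof}

\begin{prop}\label{P:charp}
Theorem \ref{T:known} also holds in positive characteristic.
\end{prop}

\begin{proof}
Let $f_n$ be the counterpart of $f$, and let $W_n\to W$ be as in Lemma \ref{L:transferW}. The functions $\Phi_n$ that represent $f_n$ in (\ref{E:Mellin}) converge to the one that represents $f$. By Lemma \ref{L:convergence}(2), the series $Z(s,f_n,W_n)$ contain no term $q^{-js}$ with $j<j_0$, for some $j_0$ independent of $n$. By (\ref{E:integrals}), each of their coefficients eventually equals the corresponding coefficient of $Z(s,f,W)$.

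We can write
\begin{equation}\label{E:dual}
Z^\vee(s,f_n,W_n)=\sum_iR_i(s)\,Z(1-s,f_n^{(i)},W_n^\vee).
\end{equation}
Here the $f_n^{(i)}$ are the counterparts of finitely many fixed data $f^{(i)}$ for $\Pi^\vee$. The $R_i$ are rational in $q^{-s}$, independent of $n$, and holomorphic for $\Re(s)<1$. For $d=3$ this follows from Lemma \ref{L:transferM}. For $d=2$ there is one term, with $f^{(1)}=\hat f$ and $R_1=1$. The same formula holds over $F$.

By Theorem \ref{T:known} over $F_n$, the function $Z(s,f_n,W_n)/L(s,\As\Pi)$ is entire, and it is a function of $q^{-s}$. Lemma \ref{L:convergence}(2) bounds its degrees in $q^{-s}$ from below. The same lemma applied to (\ref{E:dual}) bounds them from above. Both bounds are independent of $n$. So these functions are Laurent polynomials of bounded degree, and their coefficients stabilize. It follows that $Z(s,f_n,W_n)=Z(s,f,W)$ for large $n$.

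The same argument applies to $\Pi^\vee$ and the $f^{(i)}$, and gives $Z^\vee(s,f_n,W_n)=Z^\vee(s,f,W)$ for large $n$. Thus (\ref{E:FE}) passes from $F_n$ to $F$.
\end{proof}

\subsection{Holomorphic continuation}
From here on $F$ is arbitrary.

\begin{prop}\label{P:entire}
Let $d\in\{2,3\}$, $f\in\mathcal T$, and $h\in\mathcal V$. The function
\[
\mathcal Z(s,\lambda)=Z(s,f,W_{h,\lambda})/L(s,\As\Pi_\lambda)
\]
extends holomorphically to $\C\times\Lambda$, and on compact sets it is bounded by $p(f)p(h)$. The identity (\ref{E:FE}) holds for $\Pi_\lambda$ on the half-plane $\Re(s)<1-|\lambda|$.
\end{prop}

\begin{proof}
Put
\[
\mathcal Z'(s,\lambda)=\frac{Z^\vee(s,f,W_{h,\lambda})}{c(s)\,\varepsilon(s,\As\Pi_\lambda,\psi)\,L(1-s,\As\Pi_\lambda^\vee)} .
\]
By Lemmas \ref{L:M} and \ref{L:convergence}, $\mathcal Z$ is holomorphic for $\Re(s)>|\lambda|$, and $\mathcal Z'$ is holomorphic for $\Re(s)<1-|\lambda|$. On vertical strips in these regions, both are bounded by $p(f)p(h)$ times an exponential in $|s|$, locally uniformly in $\lambda$.

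By Theorem \ref{T:known} and Proposition \ref{P:charp}, the two functions agree for $|\lambda|=0$ and $0<\Re(s)<1$. Hence they agree on the convex set $|\lambda|<\Re(s)<1-|\lambda|$. For $|\lambda|<1/2$ they therefore glue to an entire function of $s$. For $C>1$ and $1-C<\Re(s)<C$, Cauchy's formula gives
\[
\mathcal Z(s,\lambda)=\frac{e^{-s^2}}{2\pi i}\left(\int_{\Re(z)=C}\frac{e^{z^2}\mathcal Z(z,\lambda)}{z-s}\,dz-\int_{\Re(z)=1-C}\frac{e^{z^2}\mathcal Z'(z,\lambda)}{z-s}\,dz\right).
\]
The right-hand side is holomorphic on $\{1-C<\Re(s)<C,\ |\lambda|<C\}$ and is locally bounded by $p(f)p(h)$. By the identity theorem, it equals $\mathcal Z$ on the convex subset $\Re(s)>|\lambda|$ and $\mathcal Z'$ on the convex subset $\Re(s)<1-|\lambda|$. Now let $C\to\infty$.
\end{proof}

Applying the proposition also to $\Pi^\vee$, we see that (\ref{E:FE}) is an identity of meromorphic functions on $\C$ for every normalized standard module.

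\section{Poles in the right half-plane}\label{S:poles}

The goal of this section is the following result.

\begin{prop}\label{P:sharp}
Let $d\in\{2,3\}$, let $\Pi$ be normalized, and let $\Re(s_0)>0$. There are $f\in\mathcal T$ and $W\in\W(\Pi)$ such that $Z(s,f,W)/L(s,\As\Pi)$ is non-zero at $s_0$.
\end{prop}

Call a meromorphic function \emph{sharp} if its quotient by $L(s,\As\Pi)$ does not vanish at $s_0$. If a finite sum is sharp, then so is one of its terms. For $d=3$, it suffices to find a sharp integral $Z(f_s,W)$ where $f_s$ is any entire family of smooth vectors. Indeed, by the continuity in Proposition \ref{P:entire}, the value of the quotient at $s_0$ depends only on $f_{s_0}$. So for either value of $d$, it suffices to find a sharp $\Psi(s,\Phi,W)$ with $\Phi\in C_c^\infty(\X)$.

\subsection{Integrals over slices}

\begin{lemma}\label{L:slice}
Let $Y$ be a finite-dimensional $F$-vector space, possibly zero. Let $x:Y\to\X$ be a polynomial map with $x(y)\in\X^\circ$ for almost all $y$. Assume that
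\[
F^\times\times Y\times H\longrightarrow\X,\qquad(t,y,g)\longmapsto t\,x(y)g
\]
is a submersion. Let $\Xi\in C_c^\infty(Y)$ and $W\in\W(\Pi)$. Then
\[
\mathcal J(s)=\int_Y\Xi(y)\kappa_W(s,x(y))\,dy
\]
has a meromorphic continuation. If it is sharp, then Proposition \ref{P:sharp} holds for $\Pi$ and $s_0$.
\end{lemma}

\begin{proof}
Write $W=\sum_j\Pi(\varphi_j)W_j$, a finite sum with $\varphi_j\in C_c^\infty(H)$. For archimedean $F$ this is the theorem of Dixmier--Malliavin \cite{DM}. Choose $\beta\in C_c^\infty(F^\times)$ such that the entire function $\tilde\beta(s)=\int\beta(t)\omega(t)|t|^{2s-d}d^\times t$ is non-zero at $s_0$.

The push-forward of $\beta(t)\Xi(y)\varphi_j(g)\,d^\times t\,dy\,dg$ under the submersion has the form $\Phi_j(x)\,dx$ with $\Phi_j\in C_c^\infty(\X)$. The push-forward of its absolute value is bounded and compactly supported, so Fubini's theorem applies for $\Re(s)>A$. By (\ref{E:homogeneity}) we obtain $\tilde\beta(s)\mathcal J(s)=\sum_j\Psi(s,\Phi_j,W_j)$.
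\end{proof}

The lemma applies with $Y=0$ and $\mathcal J(s)=\kappa_W(s,x_0)$. By Lemma \ref{L:Kirillov}(1), this function can be made entire and non-zero at $s_0$. This proves Proposition \ref{P:sharp} when $L(s,\As\Pi)$ is holomorphic at $s_0$.

\emph{For the rest of the section we assume that $s_0$ is a pole.} Then $0<\Re(s_0)\leq A$ by Lemma \ref{L:dichotomy}, and adding an entire function does not affect sharpness.

\subsection{The case $2a\geq A$}
We use the notation of Lemma \ref{L:dichotomy}(1) and put $d''=\dim_FE''\in\{0,1,2\}$. By Lemma \ref{L:Kirillov}(2), for any Schwartz function $\varphi$ on $E'$ there is $W'\in\W(\Pi')$ with
\begin{equation}\label{E:Wprime}
W'(\ba(y))=\chi_2(y)|y|_{E'}^{1/2}\varphi(y).
\end{equation}

Suppose first that $d''\leq1$. Take $W=W'\otimes W''$ and write $\delta=(\delta',\delta'')$. Up to a non-zero constant,
\[
\kappa_W(s,x_0)=\int_{F^\times}\varphi(\delta't)\chi_2(t)W''(\ba(\delta''t))|t|^{s-d''/2}d^\times t,
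\]
where the factor $W''$ is absent if $d''=0$. If $d''=0$, this is an arbitrary Tate integral for $\chi_2|_{F^\times}$. If $d''=1$, take $\varphi=1$ near $0$. Removing $\varphi$ then changes the integral by an entire function. What remains is an exponential in $s$ times an integral as in Lemma \ref{L:Kirillov}(3) for $\Pi''\otimes\chi_2|_{F^\times}$. In both cases Lemma \ref{L:dichotomy}(1) shows that $\kappa_W(s,x_0)$ can be made sharp, and Lemma \ref{L:slice} applies.

When $d=2$ we always have $2a\geq A$ and $d''\leq1$. So Proposition \ref{P:sharp} is proved for $d=2$, and we can extend it to the whole plane.

\begin{corollary}\label{C:quadratic}
Let $d=2$, let $\Pi$ be any standard module, and let $s_0\in\C$. There are $\Phi\in C_c^\infty(F^2)$ and $W\in\W(\Pi)$ such that $\Psi(s,\Phi,W)/L(s,\As\Pi)$ is non-zero at $s_0$.
\end{corollary}

\begin{proof}
After a twist, $\Pi$ is normalized. For $\Re(s_0)>0$ use Proposition \ref{P:sharp}. Otherwise apply it to $\Pi^\vee$ at $1-s_0$, and use (\ref{E:FE}) and Fourier inversion. Finally, $C_c^\infty(F^2)$ is dense in $\mathcal S(F^2)$, and the quotient is continuous in $\Phi$ by Proposition \ref{P:entire}.
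\end{proof}

\begin{rmk}
For irreducible $\Pi$ in characteristic zero this corollary is known; see \cite[Theorem A]{CCI} and the references there. For split $E$ over a non-archimedean field, see \cite{JPSS}.
\end{rmk}

It remains to treat $d''=2$, so that $E=F\times E''$. Write $V=V'\oplus V''$, where $V'=F^2$ has basis $e^*=(1,0)$, $e=(0,1)$, and $V''=(E'')^2$. Choose $\vartheta,\zeta\in E''$ of traces $1$ and $0$, with $\zeta$ invertible. For $v=(v_1,v_2)\in F^2$ put
\[
l(v)=(v_1,\zeta v_2)\in V'',\qquad l'(v)=e-\vartheta\zeta^{-1}l(v)\in V,\qquad\ell=l(1,0)\wedge l(0,1).
\]
For some $C\in F^\times$ we have $x_0=C\,(e^*+l(1,0))\wedge l'(0,1)\wedge l(0,1)$. Define
\[
x(v)=C\,\bigl(e^*\wedge l'(v)\wedge l(v)-l'(v)\wedge\ell\bigr).
\]
Then $x(0,1)=x_0$. For $g\in\SL_2(F)$ let $g^\zeta=\ba(\zeta)g\ba(\zeta)^{-1}\in\SL_2(E'')$. This element is $E''$-linear, satisfies $l(v)g^\zeta=l(vg)$, and fixes $\ell$. Therefore
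\begin{equation}\label{E:slice}
x(vg)=x(v)\,(1,g^\zeta).
\end{equation}
So $x(v)\in\X^\circ$ for $v\neq0$. The vector $x(0)=-Ce\wedge\ell$ also lies in $\X$, because $Fe\oplus l(F^2)$ is Lagrangian.

We check the hypothesis of Lemma \ref{L:slice} for $Y=F^2$. For $v\neq0$ it holds because the orbit is open. At $v=0$, the stabilizer of $Fe\oplus l(F^2)$ in $\mathfrak{sl}_2(F)\oplus\mathfrak{sl}_2(E'')$ is the sum of a Borel subalgebra and $\ba(\zeta)\mathfrak{sl}_2(F)\ba(\zeta)^{-1}$. It has dimension $5$. So the directions coming from $F^\times\times H$ span a space of dimension $1+(9-5)=5$, which lies in $V'\otimes\wedge^2V''$. The derivative of $x$ at $0$ has component $v\mapsto Ce^*\wedge e\wedge l(v)$ in $\wedge^2V'\otimes V''$, and this is injective. The total rank is $7$, as required.

Now take $W=W'\otimes\Pi''(\ba(\zeta))W''$, with $W'$ as in (\ref{E:Wprime}) and $\varphi=1$ near $0$. By (\ref{E:slice}),
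\[
\mathcal J(s)=\int_{N(F)\backslash\SL_2(F)}\Xi((0,1)g)\int_{F^\times}\varphi(t)\chi_2(t)W''(\ba(\zeta t)g)|t|^{s-1}\,d^\times t\,dg .
\]
Removing $\varphi$ changes this by an entire function. To see this, write $g=\bm(u^{-1})k$. On the support of the difference, $|u|\ll1$ and $|t|\gg1$. Hence $|t|$ and $|u|^{-2}$ are both $\ll|tu^{-2}|$, and $W''(\ba(\zeta tu^{-2})k)$ decays rapidly in $tu^{-2}$.

Without $\varphi$, the integral is a non-zero constant times the quadratic integral $\Psi(s,\Xi,W''\otimes\tilde\chi)$ for the standard module $\Pi''\otimes\tilde\chi$. Here $\tilde\chi$ is any extension of $\chi_2$ to $(E'')^\times$. Since $\As(\Pi''\otimes\tilde\chi)=\chi_2\otimes\As\Pi''$, Corollary \ref{C:quadratic} and Lemma \ref{L:dichotomy}(1) show that $\mathcal J$ can be made sharp. This completes the case $2a\geq A$.

\subsection{The case $2a<A$}
Here $d=3$, $\Pi=\Ind(\chi_1\otimes\chi_2)$, and all $a_i$ are positive. So (\ref{E:Jacquet}) converges absolutely. A vector $h\in\Pi$ is determined by its restriction to $\SL_2(E)$. We regard it as a function of the unimodular vector $v=(0,1)g$, which satisfies
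\[
h(uv)=\chi_1^{-1}\chi_2(u)|u|_E^{-1}h(v)\qquad(u\in E^\times).
\]

For $x\in\X$ and $v=(v_1,v_2)\in E^2$, define
\[
D(x,v)=x\wedge\alpha_1v\wedge\alpha_2v\wedge\alpha_3v\in\wedge^6V\simeq F,\qquad Q(x,v)=v_1\br_2(x)-v_2\br_1(x)\in E .
\]
By (\ref{E:split}), we can normalize the isomorphism $\wedge^6V\simeq F$ so that $D(x_0,(1,y))=\tr y$. We also have $Q(x_0,(1,y))=1$. Both functions are invariant under $\SL_2(E)$ acting on the pair $(x,v)$. Moreover $D(x,uv)={\rm N}(u)D(x,v)$ and $Q(x,uv)=uQ(x,v)$. On the big cell, $D(x(b),(0,1))$ is a non-zero constant $D_0$, and $Q(x(b),(0,1))=z(b)$. Put
\[
\mathcal K_s(x,v)=\chi_2(D(x,v))^{-1}|D(x,v)|^{-s}\,\mu(Q(x,v))|Q(x,v)|_E^{s-1}.
\]
By the definition of $\mu$, the product $h(v)\mathcal K_s(x,v)$ is multiplied by $|u|_E^{-2}$ when $v$ is replaced with $uv$. It therefore has an invariant integral over $\mathbb P^1(E)$.

\begin{lemma}\label{L:kernel}
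Let $\varphi\in C_c^\infty(E)$, and let $h$ be given by $h(y,1)=\varphi(y)$ and extended by zero. Let $x\in\X^\circ$, and assume that $D(x,(y,1))\neq0$ on the support of $\varphi$. Then for $\Re(s)>A$,
\[
\kappa_{W_h}(s,x)=\gamma(s,\chi_2|_{F^\times},\psi)^{-1}\int_E\varphi(y)\mathcal K_s(x,(y,1))\,dy .
\]
\end{lemma}

\begin{proof}
Each component of $Q(x,(y,1))$ is a non-zero affine function of $y$, because $\br(x)$ is unimodular. On $E_i$, the exponent of $Q$ in $\mathcal K_s$ has real part $\Re(s)-1+2a_i-A>-1$. So the integral converges absolutely, and both sides are holomorphic for $\Re(s)>A$. We may thus assume $A<\Re(s)<A+1$.

Write $x=x_0g$. Let $\xi$ be the push-forward of the integrable function $y\mapsto h((1,y)g)$ under $\tr:E\to F$. By (\ref{E:Jacquet}),
\[
W_h(\ba(t)g)=\chi_2(t)|t|^{3/2}\hat\xi(-t)\qquad(t\in F^\times).
\]
So $\hat\xi$ is bounded and rapidly decreasing. Thus $\xi$ and $\hat\xi$ are both integrable and bounded. Since $\wt(\chi_2|_{F^\times})=-A$, Tate's local functional equation applies in our strip and gives
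\[
\kappa_{W_h}(s,x)=\int_{F^\times}\hat\xi(-t)\chi_2(t)|t|^sd^\times t=\gamma(s,\chi_2|_{F^\times},\psi)^{-1}\int_F\xi(t)\chi_2(t)^{-1}|t|^{-s}dt .
\]
The last integral equals
\[
\int_Eh((1,y)g)\mathcal K_s(x_0,(1,y))\,dy=\int_{\mathbb P^1(E)}h(vg)\mathcal K_s(x_0,v)\,dv=\int_{\mathbb P^1(E)}h(v)\mathcal K_s(x,v)\,dv .
\]
Evaluating it in the chart $v=(y,1)$ proves the lemma.
\end{proof}

By Lemma \ref{L:geometry}(2) and Tate's theory for $E$, the formula
\[
T_s(\Xi)=L_E(s,\mu)^{-1}\int_{\Sym(E)}\Xi(b)\mu(z(b))|z(b)|_E^{s-1}db
\]
defines an entire family of non-zero distributions on $\Sym(E)$. Choose $\Xi\in C_c^\infty(\Sym(E))$ with $T_{s_0}(\Xi)\neq0$. Let $f_s$ be the entire family supported on the big cell with $\phi_s(x(b))=\Xi(b)$.

Let $\varphi\geq0$ have integral $1$ and be supported so close to $0$ that $D(x(b),(y,1))\neq0$ for $b\in\operatorname{supp}\Xi$ and $y\in\operatorname{supp}\varphi$. Insert Lemma \ref{L:kernel} in (\ref{E:cone}). For $\Re(s)>A+1$ the kernel is bounded on the domain of integration, so we may exchange the integrals. We have $\mathcal K_s(x,(y,1))=\mathcal K_s(x\bar\bn(-y),(0,1))$. Substituting $x\mapsto x\bar\bn(y)$ and integrating over the big cell, we obtain
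\begin{equation}\label{E:corner}
Z(f_s,W_h)=\chi_2(D_0)^{-1}|D_0|^{-s}\,\gamma(s,\chi_2|_{F^\times},\psi)^{-1}L_E(s,\mu)\,T_s(\Xi_s),
\end{equation}
where
\[
\Xi_s(b)=\int_E\varphi(y)\phi_s(x(b)\bar\bn(y))\,dy .
\]
The functions $\Xi_s$ are smooth, supported in a fixed compact set, and entire in $s$. Hence (\ref{E:corner}) holds for all $s$. As the support of $\varphi$ shrinks, $\Xi_{s_0}$ tends to $\Xi$ in $C_c^\infty(\Sym(E))$. So we may assume $T_{s_0}(\Xi_{s_0})\neq0$.

Finally,
\[
\gamma(s,\chi_2|_{F^\times},\psi)^{-1}=\varepsilon(s,\chi_2|_{F^\times},\psi)^{-1}\frac{L(s,\chi_2|_{F^\times})}{L(1-s,\chi_2^{-1}|_{F^\times})}.
\]
The denominator has no pole for $\Re(s)<1+A$, and $\Re(s_0)\leq A$. Therefore (\ref{E:corner}) has the same order at $s_0$ as $L(s,\chi_2|_{F^\times})L_E(s,\mu)$. By Lemma \ref{L:dichotomy}(2) it is sharp. This finishes the proof of Proposition \ref{P:sharp}.

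\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T:main}}
By \S\,\ref{SS:factors} we may assume that $\Pi$ is normalized. A good section is a finite sum of flat sections with meromorphic coefficients. So Proposition \ref{P:entire} gives the meromorphic continuation and assertion (2), which we write as
\begin{equation}\label{E:final}
\frac{Z(M^*f_s,W^\vee)}{L(1-s,\As\Pi^\vee)}=c(s)\,\varepsilon(s,\As\Pi,\psi)\,\frac{Z(f_s,W)}{L(s,\As\Pi)} .
\end{equation}

Let $f_s$ be good. It has no pole for $\Re(s)>0$, so the right-hand side of (\ref{E:final}) is holomorphic there by Proposition \ref{P:entire}. Likewise $M^*f_s$ has no pole for $\Re(s)<1$, so the left-hand side is holomorphic there. This proves (1).

For (3), suppose first that $\Re(s_0)>0$, and take $f$ and $W$ as in Proposition \ref{P:sharp}. By the continuity in Proposition \ref{P:entire}, we may take $f$ to be $K$-finite and $W$ to be $K_E$-finite. The flat section $f_s$ is then good by Lemma \ref{L:M}(1).

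If $\Re(s_0)\leq0$, apply this to $\Pi^\vee$ at $1-s_0$. We obtain a good section $f'_s$ of $I(\omega^{-1},s)$ and a vector $W^\vee\in\W(\Pi^\vee)$. Since $M^*\circ M^*={\rm id}$, the section $f_s=M^*f'_{1-s}$ is good and satisfies $M^*f_s=f'_{1-s}$. By (\ref{E:final}), the pair $(f_s,W)$ has the required property. \qed

\subsection{Proof of Corollary \ref{C:main}}
The identity for $\gamma$-factors is Theorem \ref{T:main}(2). For archimedean $F$, the identity for $L$-factors is Theorem \ref{T:main}(1) and (3).

Let $F$ be non-archimedean. The quotient $Z(f_s,W)/L(s,\As\Pi)$ is entire and is a function of $q^{-s}$. By Lemma \ref{L:convergence}(2), applied to both sides of (\ref{E:final}), it grows at most exponentially as $\Re(s)\to\pm\infty$. So it is a Laurent polynomial in $q^{-s}$. These Laurent polynomials span an ideal of $\C[q^s,q^{-s}]$. By Theorem \ref{T:main}(3) the ideal has no zero, so it is the whole ring. Hence $L_{\rm PSR}(s,\As\Pi)=L(s,\As\Pi)$.

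The same holds for $\Pi^\vee$, and the identity for $\varepsilon$-factors follows from (\ref{E:final}). \qed

\begin{thebibliography}{JPSS}

\bibitem[Ber]{Ber} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Archimedean theory and $\epsilon$-factors for the Asai Rankin--Selberg integrals}, in: Relative Trace Formulas, Simons Symposia, Springer, 2021; arXiv:1812.00053.

\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. \textbf{335}, Springer, 2006.

\bibitem[Che]{Che} S.-Y. Chen, \emph{Gamma factors for the Asai cube representation}, Math. Z. \textbf{297} (2021), 747--773. Numbering as in arXiv:1904.07844.

\bibitem[CCI]{CCI} S.-Y. Chen, Y. Cheng, and I. Ishikawa, \emph{Gamma factors for Asai representations of $\GL_2$}, J. Number Theory \textbf{209} (2020), 83--146. Numbering as in arXiv:1810.12561.

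\bibitem[Del]{Del} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem[DM]{DM} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. \textbf{102} (1978), 307--330.

\bibitem[Gan]{Gan} R. Ganapathy, \emph{The local Langlands correspondence for $\GSp_4$ over local function fields}, Amer. J. Math. \textbf{137} (2015), 1441--1534.

\bibitem[Gar]{Gar} P. B. Garrett, \emph{Decomposition of Eisenstein series: Rankin triple products}, Ann. of Math. \textbf{125} (1987), 209--235.

\bibitem[Ik89]{Ike89} T. Ikeda, \emph{On the functional equations of the triple $L$-functions}, J. Math. Kyoto Univ. \textbf{29} (1989), 175--219.

\bibitem[Ik92]{Ike92} T. Ikeda, \emph{On the location of poles of the triple $L$-functions}, Compositio Math. \textbf{83} (1992), 187--237.

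\bibitem[Ik99]{Ike99} T. Ikeda, \emph{On the gamma factor of the triple $L$-function}, I, Duke Math. J. \textbf{97} (1999), 301--318; II, J. reine angew. Math. \textbf{499} (1998), 199--223.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem[JPSS]{JPSS} H. Jacquet, I. I. Piatetski-Shapiro, and J. A. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem[Lem]{Lem} B. Lemaire, \emph{Repr\'esentations g\'en\'eriques de $\GL_N$ et corps locaux proches}, J. Algebra \textbf{236} (2001), 549--574.

\bibitem[PSR]{PSR} I. I. Piatetski-Shapiro and S. Rallis, \emph{Rankin triple $L$ functions}, Compositio Math. \textbf{64} (1987), 31--115.

\bibitem[Ram]{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. \textbf{152} (2000), 45--111.

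\bibitem[Tat]{Tate} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem[Yam]{Yam} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. \textbf{196} (2014), 651--732.

\end{thebibliography}
\end{document}
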